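# Oscillation to collision and to infinity in the Earth–Moon problem: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasiut proved with computer assistance that, in the planar circular restricted three-body problem with mass ratio 1/82, hyperbolic, parabolic, bounded, oscillatory and collision motions can be combined arbitrarily in the past and the future. We give a short, self-contained proof that uses no computer and works for every mass ratio $0<\mu\le 1/80$. It rests on one orbit, found by shooting, and on one scalar linear equation along it.

## 1. Introduction

Put $a=1-\mu$. In rotating complex coordinates the Earth, of mass $a$, is at $-\mu$, and the Moon, of mass $\mu$, is at $a$. Write
$$q=re^{i\theta},\qquad w=q-a=\rho e^{i\varphi},\qquad r_1=|1+w|.$$
The massless body obeys
$$\ddot q+2i\dot q=\nabla\Omega,\qquad \Omega=\frac{r^2}2+U,\qquad U=\frac a{r_1}+\frac\mu\rho .$$
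The energy $h=\frac12|\dot q|^2-\Omega$ is conserved. Let $p=\dot q+iq$ be the inertial velocity, and let $d=\min(r_1,\rho)$ be the distance to the nearest primary. The classes $\mathcal O_X^\pm$ are defined by the following behaviour in forward or backward time.

| $X$ | behaviour |
|---|---|
| $H$ | $d\to\infty$ and $\lvert p\rvert$ has a positive limit |
| $P$ | $d\to\infty$ and $\lvert p\rvert\to0$ |
| $OI$ | $0<\liminf d<\limsup d=\infty$ |
| $OC$ | $0=\liminf d<\limsup d<\infty$ |
| $OB$ | $\liminf d=0$ and $\limsup d=\infty$ |
| $A$ | $0<\liminf d\le\limsup d<\infty$ |
| $B$ | $\limsup d<\infty$ |
| $C$ | $d\to0$ in finite time |

**Theorem.** *Let $0<\mu\le1/80$. There are infinitely many $h\in[-1.1,-0.8]$ for which the energy level $h$ contains:*

1. *an orbit in $\mathcal O_X^-\cap\mathcal O_Y^+$, for all $X,Y\in\{H,P,OI,OC,OB,A,B,C\}$;*
2. *for all $\varepsilon,\varepsilon'>0$, a periodic orbit with $\max d>\varepsilon$ and $0<\min d<\varepsilon'$;*
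3. *for every $\varepsilon>0$, an ejection–collision orbit with $\max d>\varepsilon$.*

*These orbits have no collisions except at their prescribed ends.*

### Previous results

Oscillatory motions were found by Sitnikov [13] and explained through symbolic dynamics by Alekseev and Moser (see [11]). In the present problem they were obtained by Llibre and Simó [10] for small $\mu$, and by Guardia, Martín and Seara [8] for all $\mu$. Chenciner and Llibre [3] used KAM theory to find bounded orbits that accumulate at collision.

Guardia, Lamas and Seara combined Chazy's final motions with close approaches to the large primary [6] and to the small one [7]. Their arguments are perturbative and require $\mu$ to lie below an unspecified threshold.

For $\mu=1/82$, the existence statements 1–3 (without the class $A$) are Theorem 1 of Pasiut [12]. His proof, the only one I know, builds on the computer-assisted work [2]. It checks covering relations on some thirty Poincaré sections in interval arithmetic, and includes a validated integration over about 32,000 revolutions.

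### What is new

The main novelty is the proof. It needs no numerical integration, covering relations, McGehee coordinates, stable manifold theorem or lambda lemma. Its only outside tools are basic ODE theory, the implicit function theorem and the contraction principle. It also replaces a single mass ratio by an explicit interval, and a single energy by infinitely many.

Theorem 1 of [12] prescribes neither the energy nor the primary, so it is contained in the theorem above. The orbits themselves are different: those of [12] have $h\approx-0.711$ and approach the Earth, while ours approach the Moon.

We shoot from the Moon, directly away from the Earth, and adjust the energy until the orbit is parabolic. A parabolic collision orbit with $h\approx-1$ is also the basis of [7]. In Section 3 we show, by comparison arguments, that a cone of variations of this orbit grows. Far from the primaries these variations are convex functions of time, which controls long excursions (Section 4). Lowering the energy slightly makes the ejection orbit periodic in the regularized flow, and one contraction then produces all the required orbits (Section 5).

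## 2. Three classical tools

We write $\alpha\cdot\beta=\operatorname{Re}\bar\alpha\beta$ and $\alpha\times\beta=\operatorname{Im}\bar\alpha\beta$. With $D=\frac d{dt}+i$, the equation of motion is $D^2q=\nabla U$. It is reversible under $q(t)\mapsto\bar q(-t)$.

Let $E=\frac12|p|^2-U$ and $G=q\times p=r^2(\dot\theta+1)$. Then $h=E-G$ and
$$\dot G=U_\theta=\mu a\,(r_1^{-3}-\rho^{-3})\operatorname{Im}q,\qquad \ddot r=\frac{G^2}{r^3}+U_r,\qquad \dot r^2=2E+2U-\frac{G^2}{r^2}.\tag{1}$$

### Hill's equation

The following equation goes back to Hill and Darwin [4]; see also [5]. Along a solution write $\dot q=ve^{i\psi}$ with $v>0$, and put $\nu=ie^{i\psi}$ and $\kappa=\dot\psi+1$. The equation of motion gives
$$v\kappa=\nu\cdot\nabla\Omega-v=\nu\cdot\nabla U-p\cdot\dot q/v.\tag{2}$$
Define
$$Ln=\ddot n+\Theta n,\qquad \Theta=3\kappa^2-U''(\nu,\nu).$$

For a vector field $\xi=(b+in)e^{i\psi}$ along the solution, put $\mathcal R=D^2\xi-U''\xi$ and $\delta h=\dot q\cdot\dot\xi-\nabla\Omega\cdot\xi$. Expanding gives
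$$\nu\cdot\mathcal R=\ddot n-\big(\kappa^2+U''(\nu,\nu)\big)n+2\kappa\big(\dot b-b\dot v/v\big),\qquad \delta h=v\dot b-b\dot v-2\kappa vn .$$
The coefficient of $b$ in the first formula is forced by the fact that $\mathcal R=0$ for $\xi=\dot q$. Hence
$$Ln=\nu\cdot\mathcal R-2\kappa\,\delta h/v.$$

We use this in two ways. First, for a family of solutions of equal energy, the *normal variation*
$$n=\nu\cdot\delta q=\frac rv\,(\dot r\,\delta\theta-\dot\theta\,\delta r)\tag{3}$$
satisfies $Ln=0$. It does not change if the neighbouring solutions are reparametrized. Second, the choice $\xi=iq$ gives
$$f:=q\cdot e^{i\psi}=\frac{r\dot r}v,\qquad Lf=-\nu\cdot\nabla U_\theta+\frac{2\kappa}{v}U_\theta.\tag{4}$$

### A section through collision

Levi-Civita's substitution [9], $w=\zeta^2$ and $dt=4|\zeta|^2d\sigma$, turns the equation at energy $h$ into
$$\zeta''+8i|\zeta|^2\zeta'=\nabla_\zeta\big(4|\zeta|^2(\Omega+h)\big),\qquad |\zeta'|^2=8|\zeta|^2(\Omega+h).$$
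This is smooth at $\zeta=0$, where $|\zeta'|^2=8\mu$. For small $z=(x,y)$, the *orbit of $z$* is the solution with
$$\zeta=i(x+y),\qquad \arg\zeta'=x-y\qquad\text{at }t=\sigma=0.$$
These states form a section transverse to the regularized flow. Collision corresponds to the line $x+y=0$. The reversing symmetry lifts to $\zeta(\sigma)\mapsto-\bar\zeta(-\sigma)$, so it acts on the section by $S(x,y)=(y,x)$. We use the maximum norm for $z$, and we take $\theta$ continuous along the orbit of $z$, with $\theta(0)=0$.

### The far zone

Let $\mathcal F$ be the set of states with $h\in[-1.1,-0.8]$, $|\dot r|<1$, $|G|<2$ and $r>r_*$. In $\mathcal F$ we have $v=r+O(1)$, $\nu=q/r+O(1/r)$ and $p\cdot\dot q=|p|^2-G=O(1)$. By (2), $\kappa=O(r^{-2})$, so $\Theta=-2r^{-3}+O(r^{-4})$. Also $G=\frac12\dot r^2-h+O(1/r)$. Fix $r_*$ so large that, in $\mathcal F$,
$$\Theta<0,\qquad -2<\dot\theta<-\tfrac12,\qquad -2<r^2\ddot r<-\tfrac12,\qquad |G|<1.7.\tag{5}$$

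An orbit in $\mathcal F$ with $\dot r>0$ stays in $\mathcal F$ as long as $\dot r\ge0$. Either it reaches an apocentre $\dot r=0$, and we say that it *returns*, or it *escapes* to infinity and is parabolic or hyperbolic.

While $\dot r>0$, the quantity $\dot r^2-1/r$ decreases and $\dot r^2-4/r$ increases. Hence an escaping orbit satisfies $r\dot r^2\ge1$ in $\mathcal F$, and an orbit is hyperbolic exactly when $r\dot r^2>4$ at some such time. In particular, returning and being hyperbolic are both open conditions.

## 3. A parabolic ejection orbit

Throughout, $0<\mu\le1/80$. In this section we follow the orbit of $z=0$. We replace $h$ by the parameter $c=2h+3a-\mu a$ and let $c$ range over $[0.8,1.2]$. Then $h\in[-1.1,-0.8]$, and
$$v^2=c+a(r_1-1)^2\Big(1+\frac2{r_1}\Big)+\mu\rho^2+\frac{2\mu}\rho,\qquad 2E=c-1+\mu^2+2(G-a^2).\tag{6}$$
Put $s=r-a$.

Relative to the Moon the equation of motion is $D^2w=-\mu w/\rho^3+V$, where $V=a\big(1-(1+w)/r_1^3\big)$. On the half-plane $\operatorname{Re}w\ge0$ we have $r_1\ge1$, so the derivative of $V$ has norm at most $2$ and $|V|\le2\rho$. With $g=\rho^2(\dot\varphi+1)$, we therefore have on this half-plane
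$$\dot g=-a(1-r_1^{-3})\rho\sin\varphi,\qquad |\dot g|\le2\rho^2,\qquad \ddot\rho\le\frac{g^2}{\rho^3}-\frac\mu{\rho^2}+2\rho.\tag{7}$$

**Lemma 1 (leaving the Moon).** *The orbit first reaches $\rho=1/6$ at a time $t_0<1/5$. On $(0,t_0]$,*
$$0\le g\le\tfrac25\rho^2,\qquad -1\le\dot\varphi<0,\qquad -t\le\varphi<0,\qquad \dot\rho\ge\sqrt{c+2\mu/\rho}.$$
*At $t=t_0$,*
$$s>0.16,\qquad r>1.15,\qquad v\le1.02\,\dot\rho,\qquad r\dot r\ge1.09\,\dot\rho,\qquad 0\le G-a^2\le0.03 .$$

*Proof.* Since $\zeta=\sqrt{8\mu}\,\sigma+O(\sigma^2)$, both $\varphi$ and $g$ tend to $0$ at ejection, and $\dot\rho>0$ for small $t$. Let $(0,t_0)$ be the maximal interval on which $t<1/5$, $\rho<1/6$, $\dot\rho>0$ and $|\varphi|<1$.

On this interval (7) gives $|g|\le2t\rho^2\le\frac25\rho^2$. Hence $\dot\varphi\le-\frac35$ and $\varphi<0$. Then $\dot g\ge0$, so $\dot\varphi\ge-1$, $\varphi\ge-t$ and $\cos\varphi\ge0.98$. Since $r_1-1\ge\rho\cos\varphi$, the second term of $v^2$ in (6) is at least $\rho^2$. Therefore
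$$\dot\rho^2=v^2-\rho^2\dot\varphi^2\ge c+2\mu/\rho,\qquad t\le\frac{\rho}{\sqrt{c+2\mu/\rho}}<0.19 .$$
So the interval can only end with $\rho=1/6$.

At $t_0$ we have $s\ge\rho\cos\varphi>0.163$, hence $r>1.15$. Also $\dot\rho>0.89$ and $v^2\le\dot\rho^2+\frac1{36}\le(1.02\,\dot\rho)^2$. Moreover
$$r\dot r=(\rho+a\cos\varphi)\dot\rho-a\rho\dot\varphi\sin\varphi\ge1.13\,\dot\rho-\tfrac1{30}\ge1.09\,\dot\rho .$$

Finally, $G=r^2+\rho^2\dot\varphi+a\frac d{dt}(\rho\sin\varphi)$ tends to $a^2$ at ejection, because $t\dot\rho=O(\rho)$. By (1), $0\le\dot G\le\mu t/\rho^2$. Thus
$$0\le\frac{dG}{d\rho}\le\frac\mu{c\rho+2\mu}\le\frac1{64\rho+2},$$
and the integral of the right side over $[0,1/6]$ is $\frac1{64}\ln\frac{19}3<0.03$. ∎

We next record some bounds on $U$ for $r\ge1$. The Moon's contribution to $-U_r$ is nonnegative. The Earth's is $a(r^2-\mu^2+r_1^2)/(2rr_1^3)$, which decreases with $r_1$. Hence
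$$-U_r\ge\frac a{(r+\mu)^2},\qquad 2U\ge\frac{2a}{r+\mu}\ge\frac{1.95}r.\tag{8}$$

By (1), $U_\theta=-\mu a\int_{-\mu}^a k(q-b)\,db$, where $k(q)=\frac32r^{-3}\sin2\theta$. We have $|k|\le\frac32r^{-3}$ and $|\nabla k|\le\frac92r^{-4}$. By monotonicity, $a\int_{-\mu}^a(r-|b|)^{-j}db\le\int_0^a(r-b)^{-j}db$ for $j>0$. It follows that
$$|U_\theta|\le\tfrac34\mu\chi,\qquad|\nabla U_\theta|\le\tfrac34\mu|\chi'|,\qquad\text{where }\chi(r)=s^{-2}-r^{-2}.\tag{9}$$

**Lemma 2 (shooting).** *There is $c_*\in(0.8,1.2]$ for which the orbit of $0$ is parabolic and satisfies*
$$\dot r\ge\sqrt{0.9/r}\tag{10}$$
*and $0.9\le G\le1.08$, $|E|\le5.5\mu$ for all $t\ge t_0$. For all $c<c_*$ close to $c_*$, the orbit of $0$ returns.*

*Proof.* Let $t\ge t_0$, and suppose that (10) holds on $[t_0,t)$. Since $s^2\chi\sqrt r\le(2r-1)r^{-3/2}<1.1$, (9) gives $|dG/dr|\le0.87\mu s^{-2}$. The total variation of $G$ on $[t_0,t]$ is therefore less than $0.87\mu/0.16<5.5\mu$. By Lemma 1 and (6), at time $t$,
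$$0.9\le G\le1.08,\qquad |2E-(c-1)|\le\mu^2+0.06+11\mu<0.199.\tag{11}$$
Put
$$\Phi(r)=\frac{2a}{r+\mu}-\frac{1.08^2}{r^2}.$$
By (8), $\Phi(r)>0.93/r$ for $r\ge1.15$.

Let $\Lambda$ be the set of $c\in[0.8,1.2]$ for which (10) holds for all $t\ge t_0$. It is closed, by continuous dependence. For $c\in\Lambda$ the orbit enters $\mathcal F$, by (1) and (11), and escapes.

For $c=0.8$, (11) would keep $E$ below a negative constant, which is incompatible with escape. So $0.8\notin\Lambda$.

For $c=1.2$, (11) gives $E>0$, and then $\dot r^2\ge\Phi(r)$ by (1) and (8). Since $\dot r(t_0)>0$, inequality (10) holds strictly at $t_0$ and can never become an equality. So $1.2\in\Lambda$.

Let $c_*=\min\Lambda$. On the corresponding orbit $2\ddot r\le\Phi'(r)$, by (1), (8) and (11). Thus $\dot r^2-\Phi(r)$ is nonincreasing and has a nonnegative limit, so (10) is strict for all $t\ge t_0$.

For $c$ near $c_*$, the orbit therefore satisfies (10) until it has entered $\mathcal F$. If it escapes, it satisfies $r\dot r^2\ge1$ from then on, so $c\in\Lambda$. Hence it returns for $c<c_*$ near $c_*$. Being hyperbolic is an open condition, so the orbit at $c_*$ is parabolic. On it $E\to0$, and since $E-G$ is constant, $|E|\le5.5\mu$. ∎

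Call this orbit $\gamma$, and call its energy $h_*$.

**Lemma 3 (growth of variations).** *Let $n$ be the normal variation along $\gamma$ caused by a nonzero $\delta z$ with $\delta x\ge|\delta y|$. Then $n>0$ and $\dot n>0$ for all large $t$.*

*Proof.* We compare $n$ with $\sqrt\rho$ up to time $t_0$, and with the function $f$ of (4) afterwards.

*Step 1: $t\le t_0$.* By Lemma 1,
$$\nu\cdot1=-\frac1v\frac d{dt}(\rho\sin\varphi)\ge0,\qquad 0\le\nu\cdot w=-\frac{\rho^2\dot\varphi}v\le\frac{\rho^2}v .$$
Write
$$\nabla\Omega=a(1-r_1^{-3})(1+w)+\mu(1-\rho^{-3})w.$$
The $\nu$-component of the first term lies between $0$ and $r_1-r_1^{-2}\le3\rho<v$. That of the second lies between $-\mu/(\rho v)$ and $0$. By (2),
$$-1-\frac{\mu}{\rho v^2}\le\kappa\le0,\qquad\text{so}\qquad \rho|\kappa|\le\frac16+\frac1{64}<\frac15 .$$

The map $\zeta\mapsto\zeta^2$ is conformal, so $u=n/(2\sqrt\rho)$ is the normal variation in the $\zeta$-plane. It is smooth in $\sigma$, with
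$$u(0)=\delta x+\delta y\ge0,\qquad u'(0)=\sqrt{8\mu}\,(\delta x-\delta y)\ge0,$$
and these are not both zero. The equation $Ln=0$ becomes
$$u''=4\big(\dot\rho^2-2\rho\ddot\rho-4\rho^2\Theta\big)u .$$
Use $\Theta\le3\kappa^2+1+\mu/\rho^3$, together with (7) and Lemma 1. The terms in $\mu/\rho$ cancel, and the bracket is at least
$$c-9\rho^2-12\rho^2\kappa^2\ge0.8-0.25-0.48>0.$$
Hence $u>0$ and $u'\ge0$ on $(0,t_0]$. In particular, at $t_0$ we have $n>0$ and $\dot n/n\ge\dot\rho/(2\rho)=3\dot\rho$.

For $t\ge t_0$ we have $f>0$. Put $\eta=n/f$ and $W=f\dot n-\dot fn$, so that
$$\dot\eta=W/f^2,\qquad\dot W=-\eta f\,Lf.\tag{12}$$
At $t_0$, Lemma 1 gives $f\ge1.06$. Also $\dot f=v+(\kappa-1)\,q\cdot\nu\le v\le1.02\,\dot\rho$, because $\kappa\le0$ and $q\cdot\nu\ge0$. Therefore
$$W/\eta=f\,(f\dot n/n-\dot f)\ge1.06\,(3.18-1.02)\cdot0.89>2\qquad\text{at }t_0.$$
Rescale $n$ so that $W(t_0)=1$. Then $0<\eta(t_0)<\frac12$.

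*Step 2: three bounds for $t\ge t_0$.* We claim that
$$v\ge\tfrac34r,\qquad f^{-2}\le r/0.9,\qquad |Lf|\le\tfrac32\mu|\chi'|.\tag{13}$$

By (8), $v^2=r^2+2U+2h\ge r^2+1.95/r-2.2$. The arithmetic–geometric mean inequality gives
$$\tfrac7{16}r^2+1.95/r\ge3\big(\tfrac7{16}\cdot0.975^2\big)^{1/3}>2.2.$$
This proves the first bound.

For the second, $0.9\le G<r^2$ and (10) give
$$f^{-2}=\frac1{r^2}+\frac{(1-G/r^2)^2}{\dot r^2}\le\frac1{r^2}+\frac r{0.9}\Big(1-\frac{0.9}{r^2}\Big)\le\frac r{0.9}.$$

For the third, $r_1\ge s+0.975$ and $\rho\ge s>0.16$. Hence $U<1$, $|p|^2=2E+2U<1.5^2$, and
$$s|\nabla U|\le\frac s{(s+0.975)^2}+\frac\mu s\le0.26+0.08.$$
By (2),
$$sv|\kappa|\le0.34+1.5s\le\tfrac9{16}(s+0.98)^2\le v^2,$$
where the middle inequality holds because the difference is a quadratic with negative discriminant. So $|\kappa|/v\le1/s$. The third bound now follows from (4), (9) and $2\chi/s\le|\chi'|$.

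*Step 3: $W$ stays positive.* We use an integral criterion of Bargmann's type [1]. Let $r_0=r(t_0)$ and
$$\beta(r)=\tfrac12+1.2\int_{r_0}^r b^{3/2}\,db.$$
By (10) and (13), $\beta\ge\frac12+\int_{t_0}^tf^{-2}dt$ and $f\,dt=(r/v)\,dr\le\frac43dr$. Also
$$\chi r^{3/2}=a(a+2s)r^{-1/2}s^{-2}\le s^{-2}+2s^{-3/2}.$$
Integrating by parts, we get
$$\begin{aligned}J:=\int_{t_0}^\infty\beta f|Lf|\,dt&\le2\mu\int_{r_0}^\infty\beta|\chi'|\,dr=\mu\chi(r_0)+2.4\mu\int_{r_0}^\infty\chi r^{3/2}dr\\&\le\mu\Big[\frac1{0.16^2}+2.4\Big(\frac1{0.16}+\frac4{0.4}\Big)\Big]<79\mu<1 .\end{aligned}$$

Suppose $W\ge0$ on $[t_0,t]$, and let $W_1\ge1$ be its maximum there. By (12), $0<\eta\le W_1\beta$ on this interval. Integrating $\dot W$ from the time of the maximum gives
$$W(t)\ge W_1(1-J)\ge1-J.$$
Hence $W\ge1-J>0$ and $n>0$ for all $t\ge t_0$.

If $\dot n\le0$ for all large $t$, then $n$ is bounded and $-\dot fn\ge1-J$ for large $t$. This would make $f$ eventually negative, which is false. So $\dot n>0$ at some time after $\gamma$ has entered $\mathcal F$. From then on $\ddot n=-\Theta n>0$. ∎

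## 4. Long excursions

No further explicit constants are needed. Apply Lemma 3 to $\delta z=(1,\pm1)$, and use linearity and continuous dependence. We obtain a time $T$, constants $\lambda\in(0,1)$ and $\epsilon,K>0$, a square $Q=[-\ell,\ell]^2$ and an interval $I=[h_1,h_*]$ with $h_1<h_*$, such that the following hold for all $z\in Q$ and $h\in I$.

- For $0<t\le T$ the orbit of $z$ meets neither $Q$, nor a primary, nor the point $q=0$. At time $T$ it lies in $\mathcal F$, with $\dot r>0$.
- Every $\delta z$ gives $|n(T)|\le K\|\delta z\|$.
- If $\delta x\ge\lambda|\delta y|$, then $n(T)\ge\epsilon\,\delta x$ and $\dot n(T)\ge\epsilon\,\delta x$.

Call a nonzero vector *positive* if $\delta x\ge\lambda|\delta y|$. Since $\Theta<0$ in $\mathcal F$, a positive $\delta z$ gives
$$\dot n(t)>0,\qquad n(t)\ge\epsilon\,(1+t-T)\,\delta x\tag{14}$$
for $t\ge T$, as long as the orbit stays in $\mathcal F$.

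If $z$ returns, let $(r,\theta)=(R(z),-\tau(z))$ be its apocentre in $\mathcal F$. The functions $R$ and $\tau$ are smooth in $(z,h)$. By (5) and continuous dependence, both tend to $+\infty$ when $(z,h)$ approaches an escaping pair.

**Lemma 4.** *After shrinking $I$, the following holds for $h\in I$ and $|y|\le\ell$. There is $F_P(y)\in(-\ell,\ell)$ such that $(x,y)$ returns for $x<F_P(y)$, is parabolic for $x=F_P(y)$, and is hyperbolic for $x>F_P(y)$. On the returning part, $\partial_xR>0$ and $\partial_x\tau>0$.*

*Proof.* In a family of returning orbits, shift time so that the apocentres are simultaneous. At that moment $\dot r=\delta\dot r=0$, and the coefficient $-r\dot\theta/v$ in (3) takes its maximal value $1$. So (3) and its time derivative give
$$n=\delta R,\qquad\dot n=-(r\ddot r/v)\,\delta\tau .$$
By (14), $R$ and $\tau$ have positive derivatives in positive directions.

We claim that *if $z$ escapes and $\tilde z-z$ is positive, then $\tilde z$ is hyperbolic.* First, the whole segment $[z,\tilde z]$ escapes. Otherwise $R$ would be increasing on an interval of returning points while tending to $+\infty$ at its left end.

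Now compare the orbits of this segment at equal values of $\theta$. By (3), $\delta r=vn/(r|\dot\theta|)\ge n$. By (5) and (14), this grows at least linearly in $|\theta|$, uniformly on the segment. Integrating along the segment shows that $r$ grows at least linearly in time on the orbit of $\tilde z$. This proves the claim.

For $h=h_*$ the point $0$ is parabolic. By the claim, the right edge of $Q$ is hyperbolic and the left edge returns. Both properties persist for nearby $h$. Let $F_P(y)$ be the least $x$ for which $(x,y)$ escapes. This point is not hyperbolic, by openness, and all points to its right are hyperbolic, by the claim. ∎

For $z,z'\in Q$ and an integer $m$, write $z\xrightarrow{m}z'$ if $z$ and $Sz'$ both return and
$$R(z)=R(Sz'),\qquad\tau(z)+\tau(Sz')=2\pi m .$$
By reversibility, the forward orbit of $z$ and the backward orbit of $z'$ then have the same apocentre. Their velocities there also agree, since both are tangential and clockwise and the energies are equal. So the orbit of $z$ makes one collision-free excursion and next meets $Q$ at $z'$. In particular, $z$ determines $z'$ and $m$.

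The next lemma puts this relation in the "cross form" used by Shilnikov.

**Lemma 5.** *There is $m_0$ such that, for all $h\in I$ and $m\ge m_0$, there is a $\lambda$-Lipschitz function $F_m:Q\to(-\ell,\ell)$ with*
$$(x,y)\xrightarrow{m}(x',y')\iff x=F_m(y,x')\ \text{ and }\ y'=F_m(x',y).$$
*For each $m$ the apocentre distance is bounded. As $m\to\infty$, it tends to infinity and $F_m(y,x')\to F_P(y)$, both uniformly on $Q$.*

*Proof.* Choose $R_0$ larger than all values of $R$ on the left edge of $Q$, for $h\in I$. By Lemma 4 we can use $R\ge R_0$ as a parameter on each horizontal segment, and write $x=\hat x(R,y)$ and $\tau=\hat\tau(R,y)$. These functions are smooth in $(R,y,h)$, with $\partial_R\hat\tau>0$. As $R\to\infty$, we have $\hat\tau\to\infty$ and $\hat x\to F_P(y)$.

Take $m_0$ with $\pi m_0>\hat\tau(R_0,y)$ for all $y$ and $h$. Points with $R\le R_0$ then have $\tau<\pi m_0$. For $m\ge m_0$ the equation
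$$\hat\tau(R,y)+\hat\tau(R,x')=2\pi m$$
has a unique solution $R=R_m(y,x')>R_0$, which is smooth and symmetric in $(y,x')$. Setting $F_m(y,x')=\hat x(R_m(y,x'),y)$ gives the stated equivalence. Since $\hat\tau$ is bounded when $R$ is bounded, $R_m\to\infty$ uniformly. Hence $F_m\to F_P$ pointwise.

For the Lipschitz bound, we must show that every variation of a connection $z\xrightarrow{m}z'$ satisfies
$$|\delta x|\le\lambda\max(|\delta y|,|\delta x'|).$$
We may assume that $\delta x>\lambda|\delta y|$. Let $t_1$ be the duration of the excursion. The orbit lies in $\mathcal F$ during $[T,t_1-T]$, so (14) holds at $t_1-T$.

The reversed orbit starts at $Sz'=(y',x')$ and has normal variation $n(t_1-t)$. At time $T$ this function and its derivative have opposite signs. So neither of the vectors $\pm(\delta y',\delta x')$ is positive, and hence $|\delta y'|\le\lambda|\delta x'|$. It follows that
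$$\epsilon\,(t_1-2T)\,\delta x\le n(t_1-T)\le K|\delta x'| .$$
By (5), $t_1\ge\pi m-O(1)$ uniformly. Increasing $m_0$ therefore gives $\delta x\le\lambda|\delta x'|$.

The common Lipschitz bound makes the convergence $F_m\to F_P$ uniform. ∎

As a limit of such functions, $F_P$ is also $\lambda$-Lipschitz.

## 5. Proof of the theorem

### Choice of the energy

By Lemma 2, the point $0$ returns for $h<h_*$ close to $h_*$. Its angle $\tau(0)$ is continuous in $h$ and tends to infinity as $h\uparrow h_*$. So for every large integer $N\ge m_0$ there is $h\in I$ with $\tau(0)=\pi N$, that is,
$$0\xrightarrow{N}0 .$$
Different $N$ give different energies. Fix one such pair $(N,h)$.

### Itineraries

An *itinerary* is a sequence $(\omega_k)$ with at least two terms, finite or infinite in each direction. Its end terms, if any, are letters from $\{H,P,C\}$, and all its other terms are integers $\ge m_0$. We exclude the sequence $(C,C)$.

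Put $F_H(y)=\ell$ and $F_C(y)=-y$. Between $\omega_{k-1}$ and $\omega_k$ place an unknown $z_k=(x_k,y_k)\in Q$, and consider the system
$$x_k=F_{\omega_k}(y_k,x_{k+1}),\qquad y_k=F_{\omega_{k-1}}(x_k,y_{k-1}),\tag{15}$$
where the second argument is omitted for letters.

The right sides define a self-map of the space of sequences in $Q$, with the supremum metric. Each component is $\lambda$-Lipschitz, except for those given by $F_C$. Such a component copies, up to sign, a coordinate whose own component is $\lambda$-Lipschitz. So the square of the map is a contraction, and (15) has a unique solution.

By Lemmas 4 and 5, this solution describes an orbit of the regularized flow that passes through the points $z_k$ in order. An end letter $H$, $P$ or $C$ makes the corresponding end hyperbolic, parabolic or a collision. Each excursion lasts at least $2T$, so infinitely many excursions take infinite time.

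The minimum of $d$ within time $T$ of a passage is a continuous function of $z_k\in Q$, and it vanishes exactly when $x_k+y_k=0$. The rest of the orbit lies in $\mathcal F$. We call a collision not prescribed by an end letter $C$ an *accident*.

We need four observations.

**(a) Locality.** If two itineraries have the same integer terms $\omega_i$ for $k-j\le i<k+j$, then their points $z_k$ differ by at most $2\ell\lambda^j$. This follows from (15) by induction on $j$.

**(b) Long blocks of $N$ give close approaches.** The constant itinerary $N$ has the solution $z_k\equiv0$. By (a), in the middle of a block of $2j$ terms equal to $N$ we have $\|z_k\|\le2\ell\lambda^j$.

**(c) Large terms keep the orbit away from collision.** The solution for the itinerary $(P,P)$ is unique, hence symmetric: $z_\infty=(x_\infty,x_\infty)$. Since $0$ returns, $x_\infty\ne0$. Choose $M>N$ such that
$$|F_m-F_P|\le\tfrac12(1-\lambda)|x_\infty|\qquad\text{for all }m\ge M.$$
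Suppose that each of $\omega_{k-1}$ and $\omega_k$ is either $P$ or an integer $\ge M$. Then (15) gives $\|z_k-z_\infty\|\le\frac12|x_\infty|$, so $|x_k+y_k|\ge|x_\infty|$.

**(d) Accidents are rare.** Fix the terms $\omega_i$ with $i<0$. Then only countably many infinite tails $(\omega_i)_{i\ge0}$ produce an accident anywhere on the orbit.

Indeed, suppose there is an accident at $z_k$. Then $(z_i)_{i\le k}$ solves (15) for the itinerary $(\dots,\omega_{k-1},C)$. By uniqueness, $z_k$ is determined by $k$ and the finitely many terms $\omega_i$ with $0\le i<k$. There are countably many such data, and $z_k$ determines all later terms.

### Part 1

By (b), (c) and Lemma 5, an orbit without accidents has the following future type.

| tail of the itinerary | type |
|---|---|
| all terms in $\{M,M+1\}$ | $A$, hence $B$ |
| unbounded, with all terms $\ge M$ | $OI$ |
| bounded, with arbitrarily long blocks of $N$ | $OC$ |
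| unbounded, with arbitrarily long blocks of $N$ | $OB$ |

The same table describes the past. Each row contains uncountably many tails.

Suppose $Y\notin\{H,P,C\}$. Fix any left part of type $X$, given either by a letter or by the table. By (d), some tail of type $Y$ produces no accident. The resulting orbit lies in $\mathcal O_X^-\cap\mathcal O_Y^+$. The case $X\notin\{H,P,C\}$ follows by reversibility.

If $X,Y\in\{H,P,C\}$, use the itinerary $(X,m,Y)$ with $m\ge M$. There is no accident next to a letter $P$, by (c). There is none next to a letter $H$, because there one coordinate equals $\ell$ and the other exceeds $-\ell$.

### Part 2

Given $j$ and $m\ge M$, use (d) to choose an itinerary without accidents of the form
$$(\dots,M,M,\underbrace{N,\dots,N}_{2j},m,\omega_0,\omega_1,\dots),\qquad\omega_i\in\{M,M+1\}\ \text{ for }i\ge0.$$
Cut out a window extending far to both sides of the block, and repeat it periodically. By uniqueness, the solution of (15) for the new itinerary is periodic.

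If the window is long enough, (a) shows that the passages adjacent to a term $N$ are still not collisions. By (c), neither are the others. So we have a collision-free periodic orbit. By (b), $\min d<\varepsilon'$ when $j$ is large. By Lemma 5, $\max d>\varepsilon$ when $m$ is large.

### Part 3

The itinerary $(C,m,C)$ gives an ejection–collision orbit with a single excursion. By Lemma 5, its apocentre distance tends to infinity with $m$. This completes the proof of the theorem. ∎

## References

The references are given for credit. No result from them is assumed in the proof, apart from Levi-Civita's change of variables stated in Section 2.

1. V. Bargmann, *On the number of bound states in a central field of force*, Proc. Nat. Acad. Sci. USA 38 (1952).
2. M. J. Capiński, A. Pasiut, *Oscillatory collision approach in the Earth-Moon restricted three body problem*, arXiv:2401.12386.
3. A. Chenciner, J. Llibre, *A note on the existence of invariant punctured tori in the planar circular restricted three-body problem*, Ergodic Theory Dynam. Systems 8* (1988).
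4. G. H. Darwin, *Periodic orbits*, Acta Math. 21 (1897).
5. A. Deprit, J. Henrard, *Natural families of periodic orbits*, Astron. J. 72 (1967).
6. M. Guardia, J. Lamas, T. M. Seara, *Oscillatory motions, parabolic orbits and collision orbits in the planar circular restricted three-body problem*, arXiv:2407.17343.
7. M. Guardia, J. Lamas, T. M. Seara, *Second-species dynamics in the restricted planar circular three body problem: chaos, final motions and periodic orbits*, arXiv:2512.20430.
8. M. Guardia, P. Martín, T. M. Seara, *Oscillatory motions for the restricted planar circular three body problem*, Invent. Math. 203 (2016).
9. T. Levi-Civita, *Sur la résolution qualitative du problème restreint des trois corps*, Acta Math. 30 (1906).
10. J. Llibre, C. Simó, *Oscillatory solutions in the planar restricted three-body problem*, Math. Ann. 248 (1980).
11. J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973.
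12. A. Pasiut, *Oscillatory motion to collision and infinity in the Earth-Moon restricted three body problem*, arXiv:2608.05400.
13. K. Sitnikov, *The existence of oscillatory motions in the three-body problem*, Soviet Physics Dokl. 5 (1960).
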